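# Initial data identification with finitely many flux discontinuities: a normal form and an exact convexity criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all initial data that a convex scalar conservation law steers to a given profile, when the flux is piecewise smooth in $x$ with $n$ jumps. For one jump between two $x$-independent fluxes, Ancona and Talamini described this set by a continuum of existential conditions and showed that it can be nonconvex. We prove that, besides convex constraints, at most $n$ existential conditions are needed, and that this bound is sharp. In the setting of Ancona and Talamini we compute the single remaining condition in closed form. This gives a necessary and sufficient condition for convexity in terms of the target profile alone.

## 1. Introduction

### 1.1 Setting

Consider
$$u_t+f(x,u)_x=0,\qquad u(\cdot,0)=u_0\in L^\infty(\mathbb R).\tag{1}$$
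Points $a_1<\dots<a_n$, the *interfaces*, cut $\mathbb R$ into open *cells*. On each cell, $f$ is the restriction of some $f_i\in C^2(\mathbb R^2)$ such that

- $\partial_u^2f_i>0$;
- $f_i(x,u)/|u|\to\infty$ as $|u|\to\infty$, uniformly in $x$;
- $\partial_xf_i=0$ for large $|x|$.

In the cells, let $\theta(x)$ be the minimum point of $f(x,\cdot)$ and $\mu(x)$ the minimum value. At each interface fix a *connection* $(A_k,B_k)$, that is,
$$f(a_k-,A_k)=f(a_k+,B_k)=:\gamma_k,\qquad A_k\le\theta(a_k-),\qquad B_k\ge\theta(a_k+).$$
Set $\mu(a_k)=\gamma_k$.

An *entropy solution* is a bounded weak solution in $C([0,T];L^1_{loc})$ that satisfies Kružkov's inequalities in each cell and, near each $a_k$,
$$|u-c|_t+q_x+\operatorname{sgn}(u-c)f_x(x,c)\le0,\qquad q=\operatorname{sgn}(u-c)\big(f(x,u)-f(x,c)\big).\tag{2}$$
Here $c=A_k$ for $x<a_k$, $c=B_k$ for $x>a_k$, and $f_x$ is the classical derivative in the cells. For one interface between $x$-independent fluxes, these are the $AB$-entropy solutions of [AMG1, BKT]. Existence and uniqueness are part of Proposition 3 below.

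Fix $T>0$. Let $\mathcal I(\omega)$ be the set of $u_0$ whose solution equals $\omega$ at time $T$. We call $\omega$ *attainable* if $\mathcal I(\omega)\ne\emptyset$. Following [AT2], put $u_0^*(x)=w(-x,T)$, where $w$ is the entropy solution with flux $f(-x,u)$, the same levels $\gamma_k$, and datum $\omega(-x)$.

### 1.2 Best previous results

Without interfaces, $\mathcal I(\omega)$ is a convex cone. It consists of the functions $u_0^*+\varphi'$, where $\varphi\ge0$ vanishes at the feet of the extremal backward characteristics. This is due to Colombo and Perrollaz [CP] for $f=f(u)$ (see also [EZ]), and to Colombo, Perrollaz and Sylla [CPS] for $C^3$ fluxes $f(x,u)$.

Ancona and Talamini [AT1] treat one interface between two uniformly convex fluxes $f_l(u)$ and $f_r(u)$. They attach to each $x$ a set $\mathcal C_0(u^*,x)$ of feet of characteristics of the solution $u^*$ with datum $u_0^*$. They prove the following.

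- One has $u_0\in\mathcal I(\omega)$ if and only if, for every continuity point $x$ of $\omega$, there exists $\bar y\in\mathcal C_0(u^*,x)$ satisfying certain integral inequalities.
- The set $\mathcal I(\omega)$ is a cone with vertex $u_0^*$. It is nonconvex in an example with Burgers' flux.
- A sufficient condition for convexity holds in terms of the sets $\mathcal C_0(u^*,x)$. We recall it in §6.

To our knowledge, there is no earlier necessary and sufficient condition for convexity, and no description of $\mathcal I(\omega)$ for several interfaces.

### 1.3 New results

An attainable $\omega$ is locally $BV$ in the cells. Call $x$ *regular* if it lies in a cell and $\omega$ is continuous at $x$. For regular $x$, solve
$$\dot\zeta=f_u(\zeta,p),\qquad \dot p=-f_x(\zeta,p)\tag{3}$$
backward from $(\zeta,p)(T)=(x,\omega(x))$. The *energy* $f(\zeta,p)$ has the constant value $E(x)=f(x,\omega(x))$. If $\zeta$ reaches $a_k$ at a positive time, then $E(x)\ge\gamma_k$, as we shall see.

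- If $E(x)>\gamma_k$, continue on the other side with the same energy and direction.
- If $E(x)=\gamma_k$, stop. We say that $x$ is *emitted by* $a_k$, and we call this time $\tau(x)$.

If $x$ is not emitted, the curve reaches $t=0$ at a point $\pi(x)$. Let $K_0$ be the closure of the set of these points.

**Theorem A (normal form).** *Let $\omega$ be attainable. There are a nonempty closed set $K$ and nondegenerate compact intervals $J_1,\dots,J_m$, disjoint from $K$ and none containing another, such that*
$$\mathcal I(\omega)=\Big\{u_0^*+\varphi':\ \varphi\in\mathrm{Lip}(\mathbb R),\ \varphi\ge0,\ \varphi|_K=0,\ \min_{J_i}\varphi=0\text{ for } i=1,\dots,m\Big\}.\tag{4}$$
*These properties determine $K$ and the intervals uniquely. Moreover $K\supset K_0$ and*
$$m+\#(K\setminus K_0)\le n.$$

We call the $J_i$ *windows*. In (4), necessarily $\varphi(y)=\int_{y_0}^y(u_0-u_0^*)$ for any $y_0\in K_0$. For $n=0$ we recover the descriptions in [CP, CPS].

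**Corollary.**

1. *$\mathcal I(\omega)$ is convex if and only if $m=0$. Otherwise it is not even a countable union of convex sets.*
2. *Its convex hull is obtained by deleting the window conditions in (4). Every point of the hull is the midpoint of two points of $\mathcal I(\omega)$.*
3. *It is a singleton if $K_0=\mathbb R$, and an infinite-dimensional cone otherwise.*
4. *It is convex unless $f(x,\omega(x))=\gamma_k$ a.e. on some open interval, for some $k$.*

Now take the setting of [AT1]: $n=1$, $a_1=0$, and fluxes $f_l(u),f_r(u)$ with minimum points $\theta_l,\theta_r$. Define $\bar A\ge\theta_l$ and $\bar B\le\theta_r$ by $f_l(\bar A)=f_r(\bar B)=\gamma$.

Call a regular $x$ *outgoing* if $x$ and $x-Tf_u(x,\omega(x))$ have strictly opposite signs. Let $L$ and $R$ be the infimum and supremum of the set consisting of $0$ and the outgoing points. Put
$$t_l=T-\frac{L}{f_l'(\omega(L+))},\qquad t_r=T-\frac{R}{f_r'(\omega(R-))},$$
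$$\alpha=L-Tf_l'(\omega(L-)),\qquad \beta=R-Tf_r'(\omega(R+)),$$
with $t_l=T$ if $L=0$ and $t_r=T$ if $R=0$.

For $0\le x<Tf_r'(B)$, let $y_r(x)=x-Tf_r'(w)$, where $w\in[\bar B,B)$ is the unique solution of
$$T\big[\gamma-f_r(w)+(w-\bar B)f_r'(w)\big]=(B-\bar B)x.\tag{5}$$
For $Tf_l'(A)<x\le0$, let $y_l(x)=x-Tf_l'(w)$, where $w\in(A,\bar A]$ solves (5) with $f_l,A,\bar A$ in place of $f_r,B,\bar B$. If $A=\theta_l$, put $y_l(0)=0$.

By the reflection $(x,u)\mapsto(-x,-u)$ we may assume $t_r\le t_l$.

**Theorem B (exact convexity criterion).** *Let $\omega$ be attainable, with $t_r\le t_l$. Then $\mathcal I(\omega)$ is nonconvex if and only if the following three conditions hold.*

- *(i) $R>0$, $t_r>0$, and $\omega=B$ on some interval $(R-\delta,R)$.*
- *(ii) $\alpha<j$ and $y_r(R)<\beta$, where $j=\max\{y_l(L),\,-t_rf_l'(\bar A)\}$.*
- *(iii) Either $A<\theta_l$, or there is $\varepsilon>0$ such that $\omega(x)\notin(B,B+\varepsilon)$ for all regular $x\in(0,R)$.*

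*Condition (i) ensures that the quantities in (ii) are defined. In the nonconvex case, $K=K_0$ and the only window is $[\,j,\,y_r(R)\,]$. In the convex case, $K$ is $K_0$ or $K_0\cup\{0\}$.*

**Theorem C (sharpness).** *Let $f$ be independent of $x$ in each cell. Let $n_*$ be the number of interfaces with $(A_k,B_k)\ne(\theta(a_k-),\theta(a_k+))$. Then always $m\le n_*$. For every small $T$, and for every $T$ if $n=1$, some attainable profile has $m=n_*$.*

Thus, in the setting of [AT1], nonconvexity occurs for every pair of fluxes and every connection except $(\theta_l,\theta_r)$. We also show in §6 that the sufficient condition of [AT1] is not necessary.

The framework of §§2–3 adapts known ideas. Variational formulas at an interface, and their link with entropy solutions, appear in [AMG2, IM, CFGM]. Proposition 4 is the variational form of the criterion of [AT1], and an instance of the Vorobyev–Zimmermann covering principle (see [AGK]). The main new step is Lemma 6.

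## 2. The variational formula

Let $\ell(x,v)=\max_p\,(pv-f(x,p))$ in the cells, and let $\ell(a_k,v)=-\gamma_k$. The *action* of an absolutely continuous curve is $\mathcal A(\zeta)=\int\ell(\zeta,\dot\zeta)\,dt$. Note that $\dot\zeta=0$ a.e. on $\{\zeta=a_k\}$. A *minimizer* minimizes the action among curves with the same time interval and endpoints. For Lipschitz $V_0$, set
$$V(x,t)=S_tV_0(x)=\inf\big\{V_0(\zeta(0))+\mathcal A(\zeta):\ \zeta:[0,t]\to\mathbb R,\ \zeta(t)=x\big\}.\tag{6}$$

**Lemma 1.** *A minimizer is Lipschitz and solves (3) in the cells, with momentum $p=\ell_v(\zeta,\dot\zeta)$. It has a constant energy $E$, in the sense that $f(\zeta,p)=E$ in the cells and $\gamma_k=E$ whenever $\{\zeta=a_k\}$ has positive measure.*

*If $\zeta$ touches $a_k$, then $E\ge\gamma_k$. If $E>\gamma_k$, the contact times are isolated, the one-sided speeds there are nonzero, and $\zeta$ crosses $a_k$ at each interior contact time.*

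*Proof.* We use time reparametrizations, as in [AAB]. Let $h$ be bounded, of mean zero, and supported in $\{|\dot\zeta|\le N\}$. The time change $ds=(1+\varepsilon h)dt$ produces the action
$$\int\ell\big(\zeta,\dot\zeta/(1+\varepsilon h)\big)(1+\varepsilon h)\,dt .$$
Its derivative at $\varepsilon=0$ is $-\int(\dot\zeta\ell_v-\ell)h\,dt$. Hence $\dot\zeta\ell_v-\ell$ is a.e. equal to a constant $E$. This expression equals $f(\zeta,p)$ in the cells and $\gamma_k$ at $a_k$. So $\dot\zeta$ is bounded, and the Euler–Lagrange equation (3) holds in the cells.

Changing the duration from $t$ to $t+s$ by a uniform dilation produces the action
$$\mathcal A(\zeta)-Es+O(s^2/t),\qquad |s|\le t/2.\tag{7}$$
If $\zeta$ touches $a_k$, shorten the duration by $\varepsilon$ and insert a rest of length $\varepsilon$ at $a_k$. The action changes by $(E-\gamma_k)\varepsilon+O(\varepsilon^2)$, so $E\ge\gamma_k$.

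Let $E>\gamma_k$. Then the contact set is null, and $|\dot\zeta|$ is bounded below in the cells near $a_k$. By Rolle's theorem the contact times are isolated.

Suppose $\zeta$ bounces off $a_k$, say on the right. Consider the short loop from $a_k+\varepsilon$ to $a_k$ and back. On it, $\ell(\zeta,\dot\zeta)-\theta(\zeta)\dot\zeta\ge-\mu(\zeta)+\kappa$, with $\kappa>0$ independent of $\varepsilon$. Also $\int\theta(\zeta)\dot\zeta\,dt=0$. For small $\varepsilon$ it is therefore cheaper to rest at $a_k+\varepsilon$, a contradiction. ∎

**Lemma 2.** *Minimizers exist, and the infimum in (6) is attained. Optimal curves in (6) have speed at most $M$, where $M$ depends on $V_0$ only through its Lipschitz constant. The function $V$ is Lipschitz, and $S_t$ is a semigroup.*

*Proof.* Choose a bounded function $c$, continuous in the cells, with $c(a_k-)=A_k$, $c(a_k+)=B_k$ and $c(a_k)=0$. In the cells,
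$$\ell(x,v)-c(x)v\ge-f(x,c(x)),$$
and the right side tends to $-\gamma_k$ as $x\to a_k$. So $\ell-cv$ is lower semicontinuous, bounded below and convex in $v$. Its integral is therefore lower semicontinuous under weak $W^{1,1}$ convergence [I]. The same holds for $\mathcal A$, because $\int c(\zeta)\dot\zeta\,dt$ is a continuous function of the endpoints. Superlinearity and the direct method give existence.

Comparing an optimal curve with the constant curve, and using superlinearity, gives $\int_0^t|\dot\zeta|\le Ct$. This bounds its constant energy, and hence its speed.

The semigroup property follows by concatenating curves. We have $|S_sV_0-V_0|\le Cs$, and $S_t$ is a contraction in the supremum norm, so $V$ is Lipschitz in $t$. Finally, $V(x',t+|x-x'|)\le V(x,t)+C|x-x'|$ gives the Lipschitz bound in $x$. ∎

Every curve on $[s,t]$ satisfies
$$V(\zeta(t),t)-V(\zeta(s),s)\le\mathcal A(\zeta).\tag{8}$$
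It is *calibrated* if equality holds. Calibrated curves are minimizers. Their restrictions, concatenations and uniform limits are calibrated.

By finite speed, near a point of a cell with $t>0$ the function $V$ is the value function of a problem with a $C^2$ Lagrangian. We use these classical consequences [CS, Ch. 6]:

- $V$ is locally semiconcave there;
- $V_t+f(x,V_x)=0$ a.e.;
- a calibrated curve ending at $(x,t)$ has terminal momentum in $[V_x(x+,t),V_x(x-,t)]$.

**Proposition 3.** *The function $V_x$ is the unique entropy solution of (1) with datum $V_0'$.*

The proof is in the Appendix.

## 3. Rays

Let $W$ be a primitive of the attainable profile $\omega$, and put
$$U^*(y)=\max\big\{W(\zeta(T))-\mathcal A(\zeta):\ \zeta:[0,T]\to\mathbb R,\ \zeta(0)=y\big\}.$$
The substitution $\zeta\mapsto-\zeta(T-\cdot)$ shows that $-U^*(-x)$ is the value (6) at time $T$ for the flux $f(-x,u)$ and the datum $-W(-x)$. So the maximum is attained, $U^*$ is Lipschitz, and $(U^*)'=u_0^*$.

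By the definitions,
$$S_TV_0\ge W\iff V_0\ge U^*.\tag{9}$$
Some $V_0$ satisfies $S_TV_0=W$, and then $W\le S_TU^*\le S_TV_0=W$. So $U(\cdot,t):=S_tU^*$ equals $W$ at time $T$.

A *ray* is a curve on $[0,T]$ calibrated by $U$. Its *foot* is its position at time $0$. Let $C(x)$ be the set of feet of rays ending at $x$.

**(R1)** Every point is the foot of a ray and the end of a ray. Rays are uniformly Lipschitz, and limits of rays are rays. Hence a closed set that meets $C(x)$ for all regular $x$ meets every $C(x)$.

**(R2)** If two rays meet, following one and then the other gives a ray. By Lemma 1, rays that meet at a time in $(0,T)$ have the same energy. If this happens in a cell, they also have the same velocity there.

**(R3)** Rays ending at a regular $x$ have terminal momentum $\omega(x)$. By Lemma 1 and uniqueness for (3), they follow the backward curve of §1.3. If $x$ is not emitted, then $C(x)=\{\pi(x)\}$. If $x$ is emitted by $a_k$, then $C(x)$ is the set of feet of calibrated curves on $[0,\tau(x)]$ ending at $a_k$. Points far from the interfaces are not emitted, so $K_0\neq\emptyset$.

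**(R4)** Each $C(x)$ is a compact interval whose interior misses $K_0$.

To see (R4), let $y_1<y<y_2$ with $y_1,y_2\in C(x)$. A ray from $y$ to any point $z$ meets a ray from $y_1$ or $y_2$ to $x$. By (R2), $y\in C(x)$, and $C(z)$ contains $y_1$ or $y_2$. In particular, $y$ is not a value of $\pi$.

**Proposition 4.** *One has $u_0\in\mathcal I(\omega)$ if and only if $u_0=u_0^*+\varphi'$ for a Lipschitz $\varphi\ge0$ whose zero set meets every $C(x)$.*

*Proof.* Membership means that some primitive $V_0=U^*+\varphi$ of $u_0$ satisfies $S_TV_0=W$. By (9) this forces $\varphi\ge0$. For such $\varphi$,
$$S_TV_0(x)-W(x)=\min_{\zeta(T)=x}\Big\{\varphi(\zeta(0))+\big[U^*(\zeta(0))+\mathcal A(\zeta)-W(x)\big]\Big\}.$$
Both terms are nonnegative, and the bracket vanishes exactly on rays. ∎

## 4. Each interface contributes at most one condition

Put
$$b_k(t)=U(a_k,t)+\gamma_kt.$$
By (8), $b_k$ is nonincreasing. Resting at $a_k$ is calibrated exactly on the intervals where $b_k$ is constant. So (R3) gives, for $x,x'$ emitted by $a_k$,
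$$\tau(x')\le\tau(x)\ \text{ and }\ b_k(\tau(x'))=b_k(\tau(x))\quad\Longrightarrow\quad C(x')\subset C(x).\tag{10}$$
We show that at most one interval of constancy of $b_k$ produces a condition not already implied by $\varphi|_{K_0}=0$.

Fix $k$ and drop it from the notation. Suppose $\mu<\gamma$ on $(a,z)$. For $E\ge\gamma$ and $y\in(a,z)$ in a cell, let $p^+(y,E)>\theta(y)$ solve $f(y,p)=E$. Define
$$\Theta(z,E)=\int_a^z\frac{dy}{f_u(y,p^+(y,E))}.$$
By Lemma 1, a minimizer of energy $E\ge\gamma$ is strictly monotone while it stays in $(a,z)$. It needs time $\Theta(z,E)$ to cross this interval to the right. Where finite, $\Theta$ is strictly increasing in $z$ and strictly decreasing in $E$.

The next two lemmas have mirror images, obtained by reflection.

**Lemma 5.** *Let $x>a$ be emitted by $a$. Then rays to $x$ are strictly increasing on $[\tau(x),T]$. Moreover $\mu<\gamma$ on $(a,x)$, and $\Theta(x,\gamma)=T-\tau(x)$.*

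*Proof.* After time $\tau(x)$, such a ray $\zeta$ touches only interfaces of level less than $\gamma$. Suppose $\zeta(s_1)=\zeta(s_2)$ with $\tau(x)\le s_1<s_2$. This loop has action
$$-\gamma(s_2-s_1)+\int_{s_1}^{s_2}(p-\theta(\zeta))\dot\zeta\,dt,$$
and the integrand is positive where $\dot\zeta\ne0$. Unless the loop is constant, it is cheaper to delete it and rest at $a$ for an extra time $s_2-s_1$. So $\zeta$ is nondecreasing on $[\tau(x),T]$.

If $\dot\zeta$ vanished in a cell at a time in $(\tau(x),T)$, monotonicity would give $\ddot\zeta=0$ there. Then $(\zeta,p)$ would be an equilibrium of (3), and $\zeta$ would be constant. Hence $\dot\zeta>0$ in the cells, and the assertions follow. ∎

**Lemma 6.** *Let $x$ be emitted by $a$, on either side. Let $t_1$ be the first time at which $b$ takes the value $b(\tau(x))$. Suppose there are a ray $\xi$ and a time $s<t_1$ such that, with $x'=\xi(T)$:*

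- *$\xi(s)=a$, and $\xi$ is strictly increasing on $[s,T]$;*
- *$\mu<\gamma$ on $(a,x')$, and $\Theta(x',\gamma)<\infty$.*

*Then $C(x)\cap K_0\ne\emptyset$.*

*Proof.* Any calibrated curve from time $0$ to $(a,t_1)$ can be continued by resting until $\tau(x)$ and then going to $x$. So its foot lies in $C(x)$. Let $\eta$ be a ray obtained in this way. It has energy $\gamma$, and $\eta(t_1)=a$. It suffices to find a ray through $(a,t_1)$ with foot in $K_0$.

The energy of $\xi$ is at least $\gamma$, so $\Theta(x',\gamma)\ge T-s>T-t_1$. Define $\bar z\in(a,x')$ by
$$\Theta(\bar z,\gamma)=T-t_1.$$
Then $\eta(T)\le\bar z$, since a minimizer of energy $\gamma$ cannot get further from $a$ in time $T-t_1$.

For regular $z\in(\bar z,x')$, choose a ray $\zeta_z\le\xi$ ending at $z$. This is possible by (R2): if a ray to $z$ meets $\xi$, follow $\xi$ up to the last meeting. Since $\zeta_z(s)\le a$, there is a last time $\sigma(z)\ge s$ at which $\zeta_z=a$. In particular $E(z)\ge\gamma$.

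On $[s,T]$ we have $\zeta_z<x'$, and $\zeta_z$ cannot turn in $(a,x')$. Therefore
$$\zeta_z\le a\ \text{ on }[s,\sigma(z)],\qquad T-\sigma(z)=\Theta(z,E(z)).$$

*We claim that $\sigma(z)<t_1$.* Otherwise $\zeta_z(t_1)\le\eta(t_1)$, while $\zeta_z(T)>\eta(T)$. The two rays then meet at a time in $[t_1,T)$, and (R2) gives $E(z)=\gamma$. But then $T-\sigma(z)=\Theta(z,\gamma)>T-t_1$, a contradiction.

The claim yields
$$\Theta(\bar z,\gamma)<\Theta(z,E(z))\le\Theta(\bar z,E(z))+\big[\Theta(z,\gamma)-\Theta(\bar z,\gamma)\big].$$
The bracket tends to $0$ as $z\downarrow\bar z$, and $\Theta(\bar z,\cdot)$ is strictly decreasing. Hence
$$E(z)\to\gamma,\qquad\sigma(z)\to t_1\qquad\text{as }z\downarrow\bar z.\tag{11}$$

Suppose that $E(z)=\gamma$ for all regular $z$ in some interval $(\bar z,\bar z+\delta)$. Then $W'=p^+(\cdot,\gamma)$ a.e. on this interval. Calibration on $[\sigma(z),T]$ gives
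$$b(\sigma(z))=W(z)-\int_a^zp^+(y,\gamma)\,dy+\gamma T.\tag{12}$$
The right side is constant in $z$, and by (11) it equals $b(t_1)$. Since $\sigma(z)<t_1$, this contradicts the definition of $t_1$.

So there are regular $z_i\downarrow\bar z$ with $E(z_i)>\gamma$ and $E(z_i)\to\gamma$. For large $i$, $E(z_i)$ differs from all the finitely many interface levels. Thus $z_i$ is not emitted, and $\zeta_{z_i}(0)\in K_0$. A subsequence of $\zeta_{z_i}$ converges to a ray through $(a,t_1)$ with foot in $K_0$. ∎

### Proof of Theorem A

Let $X_k$ be the set of points $x$ emitted by $a_k$ with $C(x)\cap K_0=\emptyset$.

The value $b_k(\tau(x))$ is the same for all $x\in X_k$. Indeed, suppose $b_k(\tau(x'))>b_k(\tau(x))$ with $x,x'\in X_k$. By Lemma 5, a ray to $x'$ satisfies the hypotheses of Lemma 6, or of its mirror image, with $s=\tau(x')$. This contradicts $x\in X_k$.

By (10), the intervals $C(x)$, $x\in X_k$, are therefore nested. When $X_k\ne\emptyset$, put
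$$F_k=\bigcap_{x\in X_k}C(x).$$
This is a nonempty compact interval. By (R1), (R3) and compactness, a closed set meets every $C(x)$ if and only if it contains $K_0$ and meets every $F_k$.

Let $K$ be the union of $K_0$ and those $F_k$ that are points. Let the windows be the inclusion-minimal sets among those $F_k$ that miss $K$. Proposition 4 gives (4), and the count follows.

For uniqueness, associate with each $u_0\in\mathcal I(\omega)$ the primitive $\varphi$ of $u_0-u_0^*$ with minimum $0$. Call a compact set $Q$ *unavoidable* if every such $\varphi$ vanishes somewhere on $Q$. This notion does not depend on the representation (4).

In any such representation, $Q$ is unavoidable exactly when it meets $K$ or contains a window. Indeed, if it does neither, choose $y_i\in J_i\setminus Q$ and take $\varphi=\operatorname{dist}(\cdot,K\cup\{y_1,\dots,y_m\})$. So the minimal unavoidable sets are precisely the points of $K$ and the windows. ∎

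Applying Proposition 4 to distance functions also gives
$$Q\text{ is unavoidable}\iff\text{every neighbourhood of }Q\text{ contains some }C(x).\tag{13}$$

### Proof of the Corollary

1. If $m=0$, the set (4) is convex. If $m\ge1$, form a set $Y$ by choosing one point of $J_i\setminus J_1$ for each $i\ge2$. The functions $\operatorname{dist}(\cdot,K\cup Y\cup\{y\})$, $y\in J_1$, satisfy the conditions in (4). The average of two different ones vanishes on $K$ and is positive on $J_1$. So no convex subset of $\mathcal I(\omega)$ contains two of these uncountably many data.

2. Choose disjoint finite sets $Y_0,Y_1$, each meeting every window. Choose a compactly supported Lipschitz $\chi:\mathbb R\to[0,1]$ with $\chi=i$ on $Y_i$. If $\varphi\ge0$ vanishes on $K$, it is the average of $2\chi\varphi$ and $2(1-\chi)\varphi$. Both satisfy the conditions in (4).

3. If $K_0=\mathbb R$, then $\varphi=0$. Otherwise some open interval misses $K\cup Y_0$, and every Lipschitz $\varphi\ge0$ supported in it is allowed.

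4. If the regular non-emitted points are dense, then $K_0$ meets every $C(x)$ by compactness of rays, so $m=0$. Otherwise $E$ takes values in $\{\gamma_1,\dots,\gamma_n\}$ at all regular points of some interval. It is then constant near each of them, by continuity. ∎

## 5. Proof of Theorem B

Rays are now straight in each open half-plane, and by (R2) they do not cross there. A ray that leaves the interface never returns.

For outgoing $x$, let $\sigma(x)=T-x/f_u(x,\omega(x))\in(0,T)$ be its exit time. Being outgoing is an open condition among regular points. Since rays do not cross, the following hold.

- The outgoing points are exactly the regular points of $(L,0)\cup(0,R)$.
- On each side, $\sigma$ is nonincreasing in $|x|$, with infimum $t_l$ or $t_r$.
- On $(-\infty,L)$ and $(R,\infty)$, the feet $\pi(x)$ are nondecreasing. Their limits at $L$ and $R$ are $\alpha$ and $\beta$.

In particular $\alpha\in K_0\cap C(L)$ and $\beta\in K_0\cap C(R)$.

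**Lemma 7.** *Let $0<x<Tf_r'(B)$, and put $\hat y=-\big(T-x/f_r'(B)\big)f_r'(\bar B)$. Then $0<y_r(x)<\hat y$. Let $\zeta$ be a minimizer on $[0,T]$ from $y\ge0$ to $x$. If $\zeta$ is a straight segment, then $y\ge y_r(x)$. If $\zeta$ touches the interface at a positive time, then $y\le y_r(x)$.*

*Proof.* Consider the broken line from $y$ to $x$ with successive velocities $f_r'(\bar B),0,f_r'(B)$, whose middle part lies on the interface. It exists exactly when $y\le\hat y$, and its action is $Bx-\bar By-\gamma T$.

A minimizer touching the interface at a positive time must be this broken line. Indeed, with energy above $\gamma$ it would cross the interface and never return.

Put
$$h(y)=Tf_r^*\Big(\frac{x-y}T\Big)-Bx+\bar By+\gamma T,$$
where $f_r^*$ is the Legendre transform. On $[0,\hat y]$ this is the action of the segment minus that of the broken line.

The function $h$ is convex. Fenchel's inequality gives $h(0)>0$, since $x/T\neq f_r'(B)$. Jensen's inequality gives $h(\hat y)<0$, since that broken line has no resting part. So $h$ has exactly one zero in $(0,\hat y)$, where it changes sign. With $y=x-Tf_r'(w)$, the equation $h(y)=0$ becomes (5). So this zero is $y_r(x)$. ∎

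The mirror statement holds for $y_l$. Write $X=X_1$ and $F=F_1$.

**Step 1: every $x\in X$ satisfies $b(\tau(x))=b(0)$.**

Otherwise the time $t_1$ of Lemma 6 is positive. Take a ray $\xi$ with foot $0$. Since $b$ is constant while $\xi$ rests, $\xi$ leaves the interface at a time $s<t_1$. By symmetry, assume that it goes to the right. If $B>\theta_r$, Lemma 6 contradicts $x\in X$.

Let $B=\theta_r$. The ray $\eta$ from the proof of Lemma 6 has energy $\gamma$, so it cannot enter $\{x>0\}$ after time $t_1$. Let $\zeta_z$ be a ray to a regular $z\in(0,\xi(T))$. It cannot cross $\xi$, so it leaves the interface with positive speed. Thus $E(z)>\gamma$, and $z$ is not emitted.

By (R2), $\zeta_z$ does not meet $\eta$ during $(0,T)$. Hence $0<\zeta_z(t_1)<z$. Letting $z\downarrow0$ gives a ray through $(0,t_1)$ with foot in $K_0$. This again contradicts $x\in X$.

**Step 2: condition (i) is necessary.**

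Let $x\in X$. By Step 1, resting at $0$ during $[0,\tau(x)]$ is calibrated. So every outgoing $z$ with $\sigma(z)\le\tau(x)$ is reached by a ray that starts by resting. Such a point $z$ is therefore emitted. By (10), $C(z)\subset C(x)$, and so $z\in X$.

Apply this to an outgoing point on the same side as $x$ and further from $0$. Its ray has the same final speed as the ray to $x$, so its exit time is strictly smaller. Thus $t_r=\min(t_l,t_r)<\tau(x)<T$.

It follows that $R>0$ and that all regular $z$ in some interval $(R-\delta,R)$ belong to $X$. In particular $\omega=B$ there. Since $t_r<\tau(x)$ holds for every $x\in X$, we get
$$F=J:=\bigcap\big\{C(z):\ z\in(R-\delta,R)\text{ regular}\big\}.\tag{14}$$
If $t_r=0$, finite speed gives $F=\{0\}$, and there is no window. So nonconvexity implies (i).

**Step 3: consequences of (i).**

From now on assume (i). Then $R=(T-t_r)f_r'(B)<Tf_r'(B)$. By the computation (12), $b$ is constant on $[t_r,\sigma(z)]$ for regular $z\in(R-\delta,R)$.

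So the sets $C(z)$ in (14) are nested. By (R1), their intersection $J$ is the set of feet of rays through $(0,t_r)$. Step 2 and compactness show that
$$X\ne\emptyset\iff J\cap K_0=\emptyset,\qquad\text{and in this case }F=J.\tag{15}$$

Let $\rho$ be a ray whose last segment joins $(0,t_r)$ to $(R,T)$. It has energy $\gamma$.

A ray of energy above $\gamma$ to a regular $z\in(L,0)$ would cross the interface from the right at time $\sigma(z)\ge t_l\ge t_r$. It would then meet $\rho$ during $[t_r,T)$, contradicting (R2). Hence
$$\omega=A\text{ on }(L,0),\qquad L=(T-t_l)f_l'(A).$$
Since $t_l>0$, both $y_l:=y_l(L)$ and $y_r:=y_r(R)$ are defined. Apply Lemma 7 at regular points just outside $[L,R]$ and pass to the limit. This gives $\alpha\le y_l$ and $y_r\le\beta$. (If $A=\theta_l$, the first inequality is just $\alpha\le0$.)

We need two more facts.

*(a) No ray leaves the interface at a time in $(0,t_r)$.* Such a ray has energy at least $\gamma$, so it would end outside $[L,R]$. It would then cross rays of regular points that are not outgoing.

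*(b) Every ray with foot $y\in(y_l,0)\cup(0,y_r)$ reaches the interface.* Suppose that $y>0$ and that the ray is a segment ending at $z>0$. If $z<R$, it crosses $\rho$. If $z=R$, it contradicts Lemma 7. If $z>R$, it crosses the rays to regular points of $(R,z)$, whose feet are at least $\beta>y$. The case $y<0$ is symmetric; when $L=0$, only the last alternative arises.

**Step 4: the right end of $J$.**

A ray from $y\in(0,y_r)$ reaches the interface by (b). Its speed is at least $|f_r'(\bar B)|$, so by Lemma 7 it arrives before $t_r$. By (a), it passes through $(0,t_r)$. Since $J$ is closed, $[0,y_r]\subset J$.

Every point of $J$ is joined to $R$ by a ray through $(0,t_r)$. So Lemma 7 gives $\max J=y_r$. In particular, $J$ is nondegenerate.

Moreover $[0,\beta]\subset C(R)$ and $\beta\in K_0$. By (R4),
$$y_r\notin K_0\iff y_r<\beta.$$

**Step 5: the left end of $J$.**

Put $y_0=-t_rf_l'(\bar A)$, so that $j=\max\{y_l,y_0\}$. Rays through $(0,t_r)$ meet $\rho$, so they have energy $\gamma$. Hence $\min J\ge y_0$.

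First let $A<\theta_l$, and let $z\in(R-\delta,R)$ be regular. Since $0\in C(z)$, some ray to $z$ rests on the interface throughout $[0,\sigma(z)]$. By (b), a ray from $y\in(y_l,0)$ reaches the interface by time $|y|/f_l'(\bar A)$. So (R2) gives
$$\big[\max\{y_l,-\sigma(z)f_l'(\bar A)\},\,0\big]\subset C(z).\tag{16}$$

*Case 1: $A<\theta_l$ and $y_l<y_0$.* By (16), $\min J=y_0=j$. This point is interior to $C(z)$, since $\sigma(z)>t_r$. So $j\notin K_0$. In this case $\alpha\le y_l<j$ holds automatically.

*Case 2: $A<\theta_l$ and $y_l\ge y_0$.* Here $L<0$, because $y_l(0)=-Tf_l'(\bar A)<y_0$. Let $\lambda$ be a ray whose last segment joins $(0,t_l)$ to $(L,T)$.

This ray reaches the interface by time $t_r$. If its foot is negative, this holds because the foot is at least $y_l\ge y_0$, by Lemma 7. If its foot is nonnegative, it holds because $\lambda$ cannot cross $\rho$ in $\{x>0\}$. Since $t_l\ge t_r$, the ray $\lambda$ passes through $(0,t_r)$.

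Therefore every point of $J$ is joined to $L$ by a ray through $(0,t_r)$. Lemma 7 and (16) give $\min J=y_l=j$. Also $[\alpha,0]\subset C(L)$ and $j<0$. By (R4), $j\notin K_0$ if and only if $\alpha<j$.

*Case 3: $A=\theta_l$.* Here $L=0$ and $\min J=0=j$. The point $R$ is not regular. The feet of regular non-emitted points $z$ are of three kinds.

- For $z<0$, they have supremum $\alpha\le0$.
- For $z>R$, they are at least $\beta>0$.
- For $z\in(0,R)$ with $\omega(z)>B$, the foot is $-\sigma(z)f_l'(p)$. Here $p>\theta_l$, $f_l(p)=f_r(\omega(z))$, and $0<t_r\le\sigma(z)\le T$.

So $0\notin K_0$ if and only if $\alpha<0$ and (iii) holds.

In all cases $J=[j,y_r]$. By (R4), only its endpoints can belong to $K_0$. Steps 4 and 5 show that $J\cap K_0=\emptyset$ is equivalent to (ii) and (iii). Together with Step 2 and (15), this proves Theorem B. ∎

## 6. Sharpness and examples

**Proof of Theorem C.** If $(A_k,B_k)=(\theta(a_k-),\theta(a_k+))$, a ray of energy $\gamma_k$ has zero speed in both adjacent cells. So $a_k$ emits no point. This gives $m\le n_*$.

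Next take one interface and $T=1$. Up to reflection, assume $B>\theta_r$. Choose $R\in(0,f_r'(B))$ and $p>\bar A$, and let $s=(f_l(p)-\gamma)/(p-\bar A)>0$. Take the datum equal to
$$p,\ \bar A,\ B,\ \bar B\qquad\text{on}\qquad(-\infty,-s),\ (-s,0),\ (0,R),\ (R,\infty).$$
The left shock reaches $0$ at time $1$, and the other jumps are stationary and admissible. So $\omega$ equals $p,B,\bar B$ on $(-\infty,0),(0,R),(R,\infty)$.

Here $L=0$ and $0<t_r<t_l=1$. Conditions (i) and (iii) are clear. Condition (ii) holds because
$$\alpha=-f_l'(p)<-f_l'(\bar A)\le j,\qquad y_r(R)<R-f_r'(\bar B)=\beta.$$
So there is a window. Scaling $(x,t)\mapsto(Tx,Tt)$ gives an example for every $T$, with the same $L^\infty$ bound.

In general, choose disjoint intervals $(a_k-d,a_k+d)$. Around each of the $n_*$ relevant interfaces, use the scaled and translated datum above. Use $0$ elsewhere.

The forward and backward optimal curves have speed at most some $M$ independent of $T$. So the sets $C(x)$ agree with those of the one-interface problem for $|x-a_k|<d-3MT$. The window of that problem lies within $MT$ of $a_k$. By (13), for small $T$ it is still a minimal unavoidable set. This gives $n_*$ distinct windows. ∎

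**The sufficient condition of [AT1] is not necessary.** That condition requires $\mathcal C_0(u^*,x)$, for each continuity point $x\in(L,R)$, to meet the closure of the union of those $\mathcal C_0(u^*,z)$ that are singletons.

Take $f_l=f_r=u^2/2$, $B=-A=1$, $T=1$ and $\omega=\mathbf 1_{(-\infty,1)}$. Then $u_0^*$ equals $1$, $1-y$, $0$ on $(-\infty,0)$, $(0,1)$, $(1,\infty)$, and it evolves into $\omega$. Here $L=0$, $R=1$ and $t_r=0$. By Theorem B, $\mathcal I(\omega)$ is convex.

However, $\mathcal C_0(u^*,x)=[x-1,0]$ for $0<x<1$, while the closure of the union of the singletons is $(-\infty,-1]\cup[1,\infty)$. So the condition fails at every point of $(L,R)$. In this example $K=K_0\cup\{0\}\ne K_0$.

## Appendix. Proof of Proposition 3

Fix an interface $a$, with connection $(A,B)$ and level $\gamma$. Kružkov's inequalities in the cells imply that $q$ has weak one-sided traces $q_\pm(t)$ at $a$. Cutting off test functions near $a$ shows that (2) is then equivalent to
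$$q_+\le q_-\quad\text{a.e.}\tag{17}$$

**Existence.** Let $u=V_x$. It is a weak solution because $V_t=-f(x,u)$ a.e. By semiconcavity, in the cells and for $t>0$ it is locally $BV$ with only downward jumps. So it satisfies Kružkov's inequalities there, and it is continuous in $L^1_{loc}$ for $t>0$.

Let $V_0$ be differentiable at a point $x$ of a cell. An optimal curve for $(x,t)$ with terminal velocity $v$ gives
$$V(x,t)=V_0(x)+t\big[\ell(x,v)-V_0'(x)v\big]+o(t).$$
Comparison with straight lines forces $v\to f_u(x,V_0'(x))$ as $t\to0$. Hence $u(\cdot,t)\to V_0'$ in $L^1_{loc}$.

To check (17), let $V(a,\cdot)$ have derivative $-E_0$ at $t_0>0$. By (7), an optimal curve for $(x,t_0)$ with energy $E$ gives
$$V(x,t_0+s)\le V(x,t_0)-Es+Cs^2$$
for small $s$ of either sign, uniformly in $x$. So optimal curves for $(a,t_0)$ have energy $E_0$, and $E_0\ge\gamma$. Passing to the limit in the same inequality shows that $f(x,u(x,t_0))\to E_0$ as $x\to a$. If $E_0=\gamma$, then $q(a\pm,t_0)=0$.

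Let $E_0>\gamma$. Near $a$, the function $u(\cdot,t_0)-\theta$ stays away from $0$ and has no upward jumps in the cells. So it changes sign at most once on each side. Hence $u(a\pm,t_0)$ exist, and $|q(a\pm,t_0)|=E_0-\gamma$.

An optimal curve for $(a,t_0)$ arrives with nonzero speed. Suppose it comes from the left, with momentum $p>\theta(a-)$. Moving its endpoint gives $V(a-s,t_0)\le V(a,t_0)-ps+o(s)$ as $s\downarrow0$. So $u(a-,t_0)\ge p>A$, and
$$q(a-,t_0)=E_0-\gamma\ge q(a+,t_0).$$
Arrival from the right is symmetric. This proves (17).

**Uniqueness.** Let $u$ be any entropy solution with datum $V_0'$. Let $P$ be its Lipschitz potential: $P_x=u$, $P_t=-f(x,u)$, $P(\cdot,0)=V_0$.

Kružkov's theorem [Kr] gives uniqueness in trapezoids of determinacy inside a cell. With the existence part, it yields
$$P(x,t)=S_\delta[P(\cdot,t-\delta)](x)$$
for $x$ in a cell and small $\delta$. So $P$ satisfies (8) along curves in the cells. Also, each point of a cell is the end of a $P$-calibrated curve, which extends backward until it reaches an interface or $t=0$. These curves solve (3), and their speeds are bounded by some $M$.

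Let $g=f(x,u)-\gamma$. Its weak trace at $a$, from either side, is $G(t)=-\frac d{dt}P(a,t)-\gamma$. Up to errors $O(|x-a|)$, we have $q\ge-g$ on the right of $a$ and $q\le g$ on the left. By (17),
$$-G\le q_+\le q_-\le G,$$
so $G\ge0$. Hence $P$ satisfies (8) along all Lipschitz curves, and $P\le V$.

Suppose $P\ne V$. For small $\varepsilon,\nu>0$ with $\nu M<\varepsilon$, the function
$$\Phi=V-P-\varepsilon t-\nu|x|$$
has a positive maximum on $\mathbb R\times[0,T]$, at a point $(x_0,t_0)$ with $t_0>0$. Going backward for a time $\delta$ along a $P$-calibrated curve increases $\Phi$ by at least $(\varepsilon-\nu M)\delta$. So $x_0$ is an interface $a$.

We claim that the essential lower limit of $u-\theta$ at $(a+,t_0)$ is nonnegative. Otherwise there are calibrated curves ending arbitrarily near this point, with terminal velocities below a fixed negative number. By (3), they remain in the cell for a fixed backward time. This contradicts maximality. In the same way, the essential upper limit of $u-\theta$ at $(a-,t_0)$ is nonpositive.

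Near $(a,t_0)$ we therefore have $q\ge g-o(1)$ on the right and $q\le-g+o(1)$ on the left. By (17), $G\le\varepsilon/2$ a.e. near $t_0$. Since $\frac d{dt}V(a,t)\le-\gamma$, we get
$$\frac d{dt}\Phi(a,t)\le G-\varepsilon\le-\varepsilon/2$$
a.e. just before $t_0$. This contradicts maximality, so $P=V$. ∎

## References

- [AAB] L. Ambrosio, O. Ascenzi, G. Buttazzo, *Lipschitz regularity for minimizers of integral functionals with highly discontinuous integrands*, J. Math. Anal. Appl. 142 (1989).
- [AGK] M. Akian, S. Gaubert, V. Kolokoltsov, *Set coverings and invertibility of functional Galois connections*, arXiv:math/0403441.
- [AMG1] Adimurthi, S. Mishra, G. D. Veerappa Gowda, *Optimal entropy solutions for conservation laws with discontinuous flux-functions*, J. Hyperbolic Differ. Equ. 2 (2005).
- [AMG2] Adimurthi, S. Mishra, G. D. Veerappa Gowda, *Explicit Hopf–Lax type formulas for Hamilton–Jacobi equations and conservation laws with discontinuous coefficients*, J. Differential Equations 241 (2007).
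- [AT1] F. Ancona, L. Talamini, *Initial data identification for conservation laws with spatially discontinuous flux*, arXiv:2408.00472.
- [AT2] F. Ancona, L. Talamini, *Backward-forward characterization of attainable set for conservation laws with spatially discontinuous flux*, arXiv:2404.00116.
- [BKT] R. Bürger, K. H. Karlsen, J. D. Towers, *An Engquist–Osher-type scheme for conservation laws with discontinuous flux adapted to flux connections*, SIAM J. Numer. Anal. 47 (2009).
- [CFGM] P. Cardaliaguet, N. Forcadel, T. Girard, R. Monneau, *Conservation law and Hamilton–Jacobi equations on a junction: the convex case*, arXiv:2311.07177.
- [CP] R. M. Colombo, V. Perrollaz, *Initial data identification in conservation laws and Hamilton–Jacobi equations*, J. Math. Pures Appl. 138 (2020).
- [CPS] R. M. Colombo, V. Perrollaz, A. Sylla, *Initial data identification in space dependent conservation laws and Hamilton–Jacobi equations*, Comm. Partial Differential Equations 49 (2024), 470–504.
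- [CS] P. Cannarsa, C. Sinestrari, *Semiconcave Functions, Hamilton–Jacobi Equations, and Optimal Control*, Birkhäuser, 2004.
- [EZ] C. Esteve, E. Zuazua, *The inverse problem for Hamilton–Jacobi equations and semiconcave envelopes*, SIAM J. Math. Anal. 52 (2020).
- [I] A. D. Ioffe, *On lower semicontinuity of integral functionals I*, SIAM J. Control Optim. 15 (1977).
- [IM] C. Imbert, R. Monneau, *Flux-limited solutions for quasi-convex Hamilton–Jacobi equations on networks*, Ann. Sci. Éc. Norm. Supér. 50 (2017), 357–448.
- [Kr] S. N. Kružkov, *First order quasilinear equations in several independent variables*, Mat. Sb. 81 (1970).
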